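\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{One-dimensional symmetry for bounded solutions of $p$-Laplace equations in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We study bounded positive solutions of $\Delta_pu+f(u)=0$ in a half-space which vanish on the boundary, with $f$ locally Lipschitz and $f(0)\ge0$. For every $1<p<2$ and in every dimension we prove that $u$ depends only on $x_N$ and that $f(\sup u)=0$. This is the half-space conjecture of Berestycki, Caffarelli and Nirenberg for the singular $p$-Laplacian. For every $p>2$ the same statement is false, but it holds for monotone solutions when $|f|^{1/(p-1)}$ is locally Lipschitz. We deduce a Liouville theorem for $\Delta_pu+u^q=0$ with no upper bound on $q$.
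\end{abstract}

\section{Introduction}

The sliding method of Berestycki and Nirenberg \cite{BN} compares a solution with a displaced copy of itself, or with a barrier, and rules out a first contact by the strong comparison principle. For singular or degenerate operators this principle is delicate at critical points. In their extension of the proof of Gibbons' conjecture in \cite{BHM}, Birindelli and Demengel \cite{BD} showed how to proceed with a principle valid only where one of the two gradients is nonzero. Horizontal translations and $C^{1,\beta}$ estimates produce a contact point, a lower bound on the gradient makes it a regular point, and symmetry follows by opening the cone of directions in which the solution increases. The lower bound on the gradient and the uniform limits at infinity are hypotheses of their theorem.

Here we apply this scheme to a problem in which neither is given:
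\begin{equation}\label{P}
\Delta_pu+f(u)=0\ \mbox{ in }\R^N_+=\{x_N>0\},\qquad u\ge0,\qquad u=0\ \mbox{ on }\{x_N=0\},
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, $N\ge2$, $u$ is bounded, $f$ is locally Lipschitz and $f(0)\ge0$.

For $p=2$, Berestycki, Caffarelli and Nirenberg proved in \cite{BCN1} that a bounded positive solution with $f(\sup u)\le0$ depends only on $x_N$. In \cite{BCN2} they conjectured that $f(\sup u)=0$ always holds, and proved the symmetry in dimensions $2$ and $3$. Under sign conditions on $f$, this was extended to $N\le5$ by Farina and Valdinoci \cite{FV} and to $N\le11$ by Dupaigne and Farina \cite{DF}. The powers $f(u)=u^q$ were treated in all dimensions by Chen, Lin and Zou \cite{CLZ}; see also \cite{DSS}.

Our subject is the case $p\ne2$, where even monotonicity in $x_N$ is difficult. For positive $f$ it is due to Farina, Montoro, Riey and Sciunzi \cite{FMS1,FMRS,FMS2}. For a class of sign-changing $f$ it was proved by Esposito, Farina, Montoro and Sciunzi \cite{EFMS} when $\frac{2N+2}{N+2}<p<2$. This restriction comes from the strong comparison principle of Damascelli and Sciunzi \cite{DS2}, which Le \cite{Le2} has recently improved. To our knowledge, one-dimensional symmetry has been obtained only in low dimension \cite{FMS1}, for special nonlinearities, or under hypotheses which include $f(\sup u)=0$ \cite{Le1}. Similarly, the Liouville theorems for $f(u)=u^q$ in \cite{FMS1,FMS2} require an upper bound on $q$ when $N$ is large.

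\medskip
We prove the following results.
\begin{itemize}
\item If $1<p<2$, every nontrivial bounded solution of (\ref{P}) is an increasing function of $x_N$ alone, and $f(\sup u)=0$. There is no further condition on $N$, $p$ or $f$ (Theorem \ref{main}).
\item If $p>2$ and $|f|^{1/(p-1)}$ is locally Lipschitz, the same holds for solutions which are nondecreasing in $x_N$ (Theorem \ref{mono}).
\item If $p\neq2$, $q>p-1$ and $q\ge1$, the only bounded solution of (\ref{P}) with $f(u)=u^q$ is zero (Corollary \ref{liouville}).
\end{itemize}

The main step is an estimate which turns monotonicity in one direction into monotonicity in a cone of directions, with an explicit opening. We write $u_N=\partial u/\partial x_N$ and $\Sigma_R=\{0<x_N<R\}$.

\begin{prop}\label{key}
Let $f$ be as above and, if $p>2$, let $|f|^{1/(p-1)}$ be locally Lipschitz. Given $M>0$, there is $c=c(N,p,f,M)\in(0,1)$ with the following property. Suppose that $u$ solves (\ref{P}), that $u\le M$ and $|\nabla u|\le1$, and that $u_N\ge0$ in $\Sigma_R$. Then
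\begin{equation}\label{cone}
u_N\ge c\sqrt\eps\,\Big(1-\frac{x_N}R\Big)^2|\nabla u|^{1+\eps}\quad\mbox{in }\Sigma_R,\qquad\mbox{for all }\ 0<\eps\le\frac c{1+R^2}.
\end{equation}
\end{prop}

We use this estimate twice. With $R$ fixed and $\eps\to0$, it shows for $p<2$ that the critical set cannot disconnect the slab. This replaces the hypothesis on the gradient in \cite{BD}. With $\eps$ of order $R^{-2}$ it gives $|\nabla u|^2\le Cx_Nu_N$ for $x_N\ge1$. Since $1/x_N$ is not integrable at infinity, the limit of $u$ as $x_N\to\infty$ is then constant. No classification of stable solutions is needed, and this is why the dimension plays no role.

The proof of (\ref{cone}) is a computation of Bernstein type. It can be viewed as an infinitesimal sliding by an amount which depends on the point, an idea that goes back to Caffarelli \cite{Ca}.

\medskip
The first result does not extend to any $p>2$. With $p'=\frac p{p-1}$ and $k=\frac p{p-2}$, the function
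\begin{equation}\label{example}
u(x)=1-(1-p'x_N)_+^k+\big(1-|x-2e_N|^{p'}\big)_+^k
\end{equation}
solves (\ref{P}) for some $f\in C^1$ with $f(0)>0$ and $f(\sup u)>0$, as we check in the last section. Placing a bump on a plateau is a known way of breaking symmetry for degenerate equations; see \cite{KS,Br}.

Two questions are left aside: the case $f(0)<0$, and the monotonicity of solutions for $p>2$ when $f$ has positive zeros and $|f|^{1/(p-1)}$ is locally Lipschitz.

\section{Hypotheses and known results}

Throughout, $N\ge2$, $1<p<\infty$, $p\ne2$, and $x=(x',x_N)$. Except in Proposition \ref{counter} we assume:
\begin{enumerate}
\item[(H1)] $f$ is locally Lipschitz on $[0,\infty)$ and $f(0)\ge0$;
\item[(H2)] if $p>2$, then $|f|^{1/(p-1)}$ is locally Lipschitz on $[0,\infty)$.
\end{enumerate}
We set $F(r)=\int_0^rf$. On each interval $[0,M]$ the hypotheses give
\begin{align}
|f(r)|&\le C|r-z|^{p-1}&&\mbox{whenever } f(z)=0,\label{zero}\\
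|f'(r)|&\le C|f(r)|^{\frac{p-2}{p-1}}&&\mbox{for a.e. $r$, if } p>2.\label{fprime}
\end{align}
A solution of (\ref{P}) is a function in $C^1(\overline{\R^N_+})$ which satisfies the equation in the sense of distributions. We recall the results that will be needed.

\begin{theo}\label{reg}
Let $u$ be a bounded solution of (\ref{P}).
\begin{enumerate}
\item[(i)] $\nabla u$ is bounded and uniformly H\"older continuous in $\overline{\R^N_+}$.
\item[(ii)] In the open set $\{x\in\R^N_+:\nabla u(x)\ne0\}$, $u$ is of class $C^2$ and $W^{3,r}_{loc}$ for every $r<\infty$.
\item[(iii)] $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{loc}(\R^N_+)$.
\end{enumerate}
\end{theo}
Part (i) is the interior estimate of \cite{DB,To}, applied to the odd extension of $u$. Part (ii) follows from the Schauder and $L^r$ theories \cite{GT}, since the equation is locally uniformly elliptic there and $f(u)$ is Lipschitz. Part (iii) holds whenever $\Delta_pu\in L^2_{loc}$, by \cite{CM}.

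\begin{theo}[\cite{Va}]\label{hopf}
Let $w\ge0$ be a $C^1$ function in a domain $\Omega$, with $\Delta_pw\in L^\infty_{loc}$ and $\Delta_pw\le Cw^{p-1}$. Then $w\equiv0$ or $w>0$. In the second case, if $\Omega$ is a ball, $w\in C^1(\overline\Omega)$ and $w(y)=0$ at some $y\in\partial\Omega$, then $\nabla w(y)\ne0$.
\end{theo}
By (H1) and (\ref{zero}), $-f(r)\le Cr^{p-1}$ on $[0,M]$. Hence a bounded solution of (\ref{P}) is either zero or positive in $\R^N_+$.

The next statement is the counterpart for $\Delta_p$ of the strong comparison principle of \cite{BD}.

\begin{theo}[\cite{Da}]\label{scp}
Let $u\le v$ be $C^1$ solutions of $\Delta_pw+f(w)=0$ in a connected open set in which $|\nabla u|+|\nabla v|>0$. Then $u<v$ or $u\equiv v$ in that set.
\end{theo}

We also use Bony's maximum principle \cite{Bo}. If $\Psi\in W^{2,r}_{loc}$, $r>N$, has a local maximum at $x_0$, and $(a_{ij})$ is bounded and uniformly elliptic, then ${\rm ess\,liminf}_{x\to x_0}\,a_{ij}\Psi_{ij}\le0$. Repeated indices are summed.

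\medskip
Replacing $u$ by $u/K$ and $f$ by $K^{1-p}f(K\,\cdot)$ preserves the hypotheses. So we may always work in the class
$$\cS=\{u\mbox{ solution of (\ref{P})}:\ u\le M,\ |\nabla u|\le1\}.$$
By Theorem \ref{reg}(i), any sequence of horizontal translates of $u\in\cS$ has a subsequence converging in $C^1_{loc}(\overline{\R^N_+})$ to an element of $\cS$. We denote by $L$ the Lipschitz constant of $f$ on $[0,M]$.

\section{Comparison principles}

We first compare $u_N$ with a power of $|\nabla u|$. In the following lemma the horizontal and the vertical derivatives of $\theta$ enter differently. This is what will allow $\theta$ to vanish at the top of the slab.

\begin{lemm}\label{point}
Let $u\in\cS$ and $0<\eps\le1$. Let $x_0\in\R^N_+$ satisfy $\nabla u(x_0)\ne0$ and $u_N(x_0)\ge0$, and let $\theta$ be smooth and positive near $x_0$. Suppose that
$$\Psi=\theta|\nabla u|^{1+\eps}-u_N$$
has a local maximum at $x_0$, with $\Psi(x_0)\ge0$. Put $\iota=0$ if $\Psi(x_0)=0$, and $\iota=1$ otherwise. Then, at $x_0$,
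\begin{equation}\label{pointineq}
a_{ij}\theta_{ij}\le C\Big(\frac{|\nabla_{x'}\theta|^2}{\eps\theta}+\frac{\theta\,\theta_N^2}{\eps}+|\nabla\theta|^2+\eps\theta+\iota\,\frac\theta\eps\Big),
\end{equation}
where $a_{ij}=\delta_{ij}+(p-2)u_iu_j/|\nabla u|^2$ and $C=C(N,p,f,M)$.
\end{lemm}
{\em Proof.} We work near $x_0$, where Theorem \ref{reg}(ii) applies. Set
$$s=|\nabla u|,\qquad \nu=\frac{\nabla u}s,\qquad m=\frac{|D^2u|}s,\qquad P=s^{1+\eps}.$$
Then $P\le s$ and $|\nabla P|\le2mP$. The least eigenvalue of $(a_{ij})$ is $a_0=\min(1,p-1)$, and the equation reads
\begin{equation}\label{nondiv}
a_{ij}u_{ij}+f(u)s^{2-p}=0.
\end{equation}
We differentiate (\ref{nondiv}), and use it again to eliminate $f(u)$. This gives, almost everywhere,
$$\cL u_l=-\gamma u_l\quad(1\le l\le N),\qquad \cL=a_{ij}\partial_{ij}+b\cdot\nabla,\qquad\gamma=f'(u)s^{2-p},$$
where
$$b=\frac{p-2}s\Big(2D^2u\,\nu-2(\nu\cdot D^2u\,\nu)\,\nu+(a_{ij}u_{ij})\,\nu\Big).$$
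Since $(D^2u\,\nu)_N=\nu\cdot\nabla u_N$, we have
\begin{equation}\label{drift}
|b|\le Cm,\qquad |b_N|\le C\Big(\frac{|\nabla u_N|}s+m|\nu_N|\Big).
\end{equation}
Moreover
\begin{equation}\label{gamma}
|\gamma|\le C(1+m)\quad\mbox{a.e.}
\end{equation}
Indeed, if $p<2$ then $|\gamma|\le L$. If $p>2$, then (\ref{nondiv}) gives $|f(u)|\le Cms^{p-1}$, and (\ref{fprime}) gives $|\gamma|\le Cm^{(p-2)/(p-1)}$.

The Hessian of $H(\xi)=|\xi|^{1+\eps}$ is at least $\eps|\xi|^{\eps-1}I$. Therefore
$$\cL P=H_l(\nabla u)\,\cL u_l+H_{ln}(\nabla u)\,a_{ij}u_{li}u_{nj}\ge-(1+\eps)\gamma P+a_0\eps m^2P.$$
Setting $B_i=b_i+2a_{ij}P_j/P$, we obtain
$$\cL\Psi\ge P\big(a_{ij}\theta_{ij}+a_0\eps\theta m^2+B\cdot\nabla\theta\big)-\gamma\,(\eps\theta P+\Psi)\quad\mbox{a.e.}$$
Once $\gamma$ is estimated by (\ref{gamma}), the right-hand side is continuous. As $\nabla\Psi(x_0)=0$, Bony's principle yields, at $x_0$,
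\begin{equation}\label{bony}
a_{ij}\theta_{ij}+a_0\eps\theta m^2\le|B\cdot\nabla\theta|+C(1+m)(\eps+\iota)\theta.
\end{equation}
Here we used $0\le\Psi(x_0)\le\iota\,\theta P$, which follows from $u_N(x_0)\ge0$.

Clearly $|B|\le Cm$. The vertical component of $B$ satisfies a better bound. At $x_0$ we have $0\le u_N\le\theta P$ and $\nabla u_N=\theta\nabla P+P\nabla\theta$, so that
$$|\nu_N|\le\theta,\qquad\frac{|\nabla u_N|}s\le2\theta m+|\nabla\theta|.$$
Also
$$\frac{a_{Nj}P_j}P=(1+\eps)\frac{\nu\cdot\nabla u_N}s+(p-2)\,\nu_N\,\frac{\nu\cdot\nabla P}P.$$
Together with (\ref{drift}) this gives $|B_N|\le C(\theta m+|\nabla\theta|)$. Thus (\ref{bony}) becomes
$$a_{ij}\theta_{ij}+a_0\eps\theta m^2\le Cm\big(|\nabla_{x'}\theta|+\theta|\theta_N|+(\eps+\iota)\theta\big)+C|\nabla\theta|^2+C(\eps+\iota)\theta.$$
We eliminate $m$ by the inequality $CmY\le a_0\eps\theta m^2+C^2Y^2/(4a_0\eps\theta)$, and (\ref{pointineq}) follows.\fin

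\noindent{\em Proof of Proposition \ref{key}.} For $\kappa>0$, $k\ge2$ and $0<\sigma\le1$ let
$$d(x)=1-\frac{x_N}R-\kappa|x'|^2,\qquad D=\{x_N>0,\ d>0\},\qquad\theta=\sigma d^k.$$
The set $D$ is bounded and contained in $\Sigma_R$. In $D$ we have $d\le1$, $|\nabla_{x'}d|^2\le4\kappa$, and
$$a_{ij}\theta_{ij}\ge\sigma k^2d^{k-2}\Big(\frac{a_0}{2R^2}-C\kappa\Big).$$
Suppose that Lemma \ref{point} applies at a point of $D$. Dividing (\ref{pointineq}) by $\sigma k^2d^{k-2}R^{-2}$, we find
$$1\le C_0\Big(\frac{\kappa R^2}\eps+\frac{\sigma^2}\eps+\sigma+\eps R^2+\iota\,\frac{R^2}{\eps k^2}\Big),$$
with $C_0=C_0(N,p,f,M)\ge1$. We fix $c=1/(8C_0)$ and impose
\begin{equation}\label{param}
\eps\le\frac c{1+R^2},\qquad\sigma\le c\sqrt\eps,\qquad\kappa\le\frac{c\,\eps}{R^2}.
\end{equation}
Each of the first four terms in the bracket is then at most $c$, and therefore
\begin{equation}\label{absurd}
\frac12\le C_0\,\iota\,\frac{R^2}{\eps k^2}.
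\end{equation}

\noindent{\bf Claim 1.} For each $\eps$ as in (\ref{param}) there is $k=k(\eps,R)$ such that
$$u_N\ge c\sqrt\eps\,(1-x_N/R)^k|\nabla u|^{1+\eps}\quad\mbox{in }\overline{\Sigma_R}.$$

Take $\sigma=c\sqrt\eps$, and $k\ge2$ with $\eps k^2>2C_0R^2$, so that (\ref{absurd}) is false. Consider $\Psi=\theta|\nabla u|^{1+\eps}-u_N$ on $\overline D$. Where $d=0$ we have $\Psi=-u_N\le0$. Where $x_N=0$ the boundary condition gives $u_N=|\nabla u|$, so again $\Psi\le0$. At the critical points of $u$ we have $\Psi=0$.

A positive maximum of $\Psi$ would thus be attained at a point of $D$ where Lemma \ref{point} applies, which is impossible. Hence $\Psi\le0$ in $\overline D$. Letting $\kappa\to0$ proves the claim.

\medskip
\noindent{\bf Claim 2.} One can take $k=2$.

It suffices to prove (\ref{cone}) with any $R'<R$ in place of $R$. Define $d$ and $D$ with $R'$, and take $\kappa$ as in (\ref{param}). By Claim 1, applied in $\Sigma_R$ with $\eps/2$, there is $c'>0$ such that $u_N\ge c'|\nabla u|^{1+\eps/2}$ on $\overline D$. Hence the function
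$$Q=\frac{d^2|\nabla u|^{1+\eps}}{u_N},$$
extended by $0$ at the critical points of $u$, is continuous on $\overline D$.

Suppose that $\max Q>1/(c\sqrt\eps)$. Since $Q\le1$ on $\partial D$, the maximum is attained at a point $x_0\in D$, and $\nabla u(x_0)\ne0$. Take $\sigma=1/\max Q$ and $k=2$. Then (\ref{param}) holds, $\Psi\le0$ in $D$, and $\Psi(x_0)=0$. So (\ref{absurd}) holds with $\iota=0$, a contradiction. Thus $Q\le1/(c\sqrt\eps)$, and we conclude by letting $\kappa\to0$ and $R'\to R$.\fin

We now deduce a strong comparison principle with no condition on the gradient, when one of the solutions is monotone. The idea of showing that the critical set does not disconnect the domain comes from Damascelli and Sciunzi \cite{DS1}, who obtain this from the positivity of $f$. Here it follows from (\ref{cone}) and a logarithmic estimate in the manner of Moser.

\begin{prop}\label{strong}
Let $1<p<2$, and let $u\in\cS$ satisfy $u\not\equiv0$ and $u_N\ge0$ in $\Sigma_R$. Then $\{\nabla u\ne0\}\cap\Sigma_R$ is connected and dense in $\Sigma_R$. Consequently, if $v\ge u$ is a $C^1$ solution of $\Delta_pv+f(v)=0$ in $\Sigma_R$, then $v>u$ or $v\equiv u$ in $\Sigma_R$.
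\end{prop}
{\em Proof.} Put $w=u_N$ and $s=|\nabla u|$. All sets below are subsets of $\Sigma_R$. By (\ref{cone}), $\{w>0\}=\{s>0\}$. This set is not empty, because $u>0$ in $\R^N_+$ and $u=0$ on the boundary. On it, $w$ is $C^1$ and $\ell:=1-\log w\ge1$.

At a given point we use (\ref{cone}) with $\eps=c/((1+R^2)\ell)$. Since $s^\eps\ge w^\eps\ge e^{-1}$, for every compact set $K\subset\Sigma_R$ we get
\begin{equation}\label{log}
1\ge\frac ws\ge\frac{c_K}{\sqrt\ell}\quad\mbox{in }K\cap\{w>0\},\qquad c_K>0.
\end{equation}

Let $X=s^{p-2}\nabla u$, which is in $W^{1,2}_{loc}$. We have $\partial_NX=0$ a.e.\ on $\{w=0\}=\{X=0\}$, and $\partial_NX_i=s^{p-2}a_{ij}w_j$ on $\{w>0\}$. Differentiating the equation, we obtain
$$\int\partial_NX\cdot\nabla\phi=\int\partial_N(f(u))\,\phi\ge-L\int w\phi$$
for every Lipschitz $\phi\ge0$ with compact support in $\Sigma_R$. Given $0\le\chi\in C_c^\infty(\Sigma_R)$ and $\tau,\delta>0$, we choose
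$$\phi=\frac{\chi^2}{\max(w,\tau)^{p-1}+\delta},\qquad\mbox{and set}\qquad
J=\int_{\{w>\tau\}}\frac{\chi^2s^{p-2}w^{p-2}|\nabla w|^2}{(w^{p-1}+\delta)^2}<\infty.$$
Observe that $w\phi\le w^{2-p}\chi^2\le\chi^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
(p-1)a_0J\le{}& L\int\chi^2+CJ^{1/2}\Big(\int_{\{w>\tau\}}\Big(\frac ws\Big)^{2-p}|\nabla\chi|^2\Big)^{1/2}\\
&+\frac2\delta\int_{\{0<w\le\tau\}}\chi|\nabla\chi||\partial_NX|.
\end{align*}
Here $(w/s)^{2-p}\le1$, and the last integral tends to $0$ with $\tau$. Letting first $\tau\to0$ and then $\delta\to0$, we obtain by monotone convergence
$$\int_{\{w>0\}}\chi^2\Big(\frac ws\Big)^{2-p}|\nabla\ell|^2\le C\int(\chi^2+|\nabla\chi|^2).$$
By (\ref{log}), $(w/s)^{2-p}\ge w/s\ge c_K/\ell$ in $K\cap\{w>0\}$. Hence
\begin{equation}\label{energy}
\int_{K\cap\{w>0\}}|\nabla\sqrt\ell\,|^2<\infty\qquad\mbox{for every compact }K\subset\Sigma_R.
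\end{equation}

Let $\mathcal O$ be a component of $\{w>0\}$. Define $\psi_j=(1-\sqrt\ell/j)_+$ in $\mathcal O$, and $\psi_j=0$ elsewhere. This function vanishes near $\partial\mathcal O\cap\Sigma_R$, so it is locally Lipschitz in $\Sigma_R$. As $j\to\infty$, $\psi_j\to{\bf 1}_{\mathcal O}$ pointwise and boundedly, while $\nabla\psi_j\to0$ in $L^2_{loc}$ by (\ref{energy}). So ${\bf 1}_{\mathcal O}$ is a.e.\ constant in $\Sigma_R$, and $\Sigma_R\setminus\mathcal O$ has measure zero. Thus $\mathcal O$ is dense and is the only component.

For the last assertion, suppose that $u(y)=v(y)$ with $y\in\Sigma_R$ and that $v\not\equiv u$. By density and Theorem \ref{scp}, $v>u$ in $\mathcal O$. It remains to exclude $y\notin\mathcal O$, and we do so by showing that $\mathcal O=\Sigma_R$.

Fix a ball $B\Subset\Sigma_R$. For $0<\delta\le1$ let
$$V=w^{p-1},\qquad h=2-\log(V+\delta)\ge1,\qquad \omega=(w/s)^{2-p},$$
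the last being defined a.e. We repeat the computation above with the test function $\phi\,h_\tau^{n}$, where $n\ge0$ and $h_\tau=2-\log(\max(w,\tau)^{p-1}+\delta)$. The additional term has a favourable sign, because $h_\tau$ is a nonincreasing function of $w$. After $\tau\to0$ we obtain
$$\int_{\mathcal O}\chi^2\omega\,h^n|\nabla h|^2\le C\int(\chi^2+|\nabla\chi|^2)\,h^n,$$
with $C$ independent of $n$ and $\delta$. Let $\delta\to0$, and write now $h=2-\log V$, which is comparable to $\ell$. By (\ref{log}), $\omega\ge c_B/h$ in $B$. So for $\chi$ supported in $B$,
\begin{equation}\label{moser}
\int_{\mathcal O}\chi^2\,|\nabla h^{(n+1)/2}|^2\le C(n+1)^2\int(\chi^2+|\nabla\chi|^2)\,h^n.
\end{equation}
The truncations $\min(h,j)$ are locally Lipschitz in $\Sigma_R$, and they are bounded uniformly in $j$ on compact subsets of $\mathcal O$. By (\ref{energy}) and Poincar\'e's inequality, $h\in L^1(B)$.

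Fix $\varrho>1$ such that $W^{1,2}_0(B)\subset L^{2\varrho}(B)$. Since $h\ge1$, we have $|\nabla h^{n/2}|\le|\nabla h^{(n+1)/2}|$. Sobolev's inequality for $\chi\min(h,j)^{n/2}$ and (\ref{moser}) then give, as $j\to\infty$,
$$\Big(\int\chi^{2\varrho}h^{n\varrho}\Big)^{1/\varrho}\le C(n+1)^2\int(\chi^2+|\nabla\chi|^2)\,h^n\qquad(n\ge1).$$
Moser's iteration with $n=1,\varrho,\varrho^2,\dots$ shows that $h\in L^\infty_{loc}(B)$. As $w$ is continuous, $w>0$ in $B$. Hence $\mathcal O=\Sigma_R$.\fin

The last principle of this section is a weak one. It says that, for $p<2$, regions of small gradient behave like narrow regions. This observation is due to Damascelli \cite{Da}, and versions for slabs are in \cite{FMS1,FMRS}. We include a proof of the form we need.

\begin{prop}\label{weak}
Let $1<p<2$. There is $\delta_0=\delta_0(N,p,L)>0$ with the following property. Let $u,v\in C^1(\overline{\Sigma_\mu})$ solve $\Delta_pw+f(w)=0$ in $\Sigma_\mu$, with values in $[0,M]$ and gradients bounded by $1$. Suppose that $u\le v$ on $\partial\Sigma_\mu$ and that, for every $x'$,
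$$\mu\int_0^\mu{\bf 1}_{\{u>v\}}\,(|\nabla u|+|\nabla v|)^{2-p}\,dx_N\le\delta_0.$$
Then $u\le v$ in $\Sigma_\mu$.
\end{prop}
{\em Proof.} Let $\phi=(u-v)_+$, $\psi=\phi^{N/2}$, $\chi=e^{-\kappa|x'|}$ and $\omega=(|\nabla u|+|\nabla v|)^{p-2}$. We set $\omega|\nabla\psi|^2=0$ where both gradients vanish. We test the difference of the equations with $\phi^{N-1}\chi$, and use
$$(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)\ge c_p(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.$$
For some $c_1=c_1(N,p)>0$ this gives
$$c_1\int\omega|\nabla\psi|^2\chi\le L\int\phi^N\chi+2\kappa\int\phi^{N-1}\chi\le(L+1)\int\psi^2\chi+C\mu\kappa.$$
In the last step we used $2\kappa\phi^{N-1}\le\phi^N+(2\kappa)^N$ and $\int_{\Sigma_\mu}\chi=C\mu\kappa^{1-N}$. On each vertical segment, the Cauchy--Schwarz inequality and the hypothesis give
$$\int_0^\mu\psi^2\,dx_N\le\mu\Big(\int_0^\mu|\psi_N|\,dx_N\Big)^2\le\delta_0\int_0^\mu\omega|\nabla\psi|^2\,dx_N.$$
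With $\delta_0=c_1/(2L+2)$ we conclude that $\int\psi^2\chi\le C\mu\kappa$. Letting $\kappa\to0$ gives $\psi\equiv0$.\fin

\section{Proof of the one-dimensional symmetry}

We can now state our main results.

\begin{theo}\label{main}
Let $N\ge2$ and $1<p<2$, and let $f$ be locally Lipschitz on $[0,\infty)$ with $f(0)\ge0$. Let $u\not\equiv0$ be a bounded solution of (\ref{P}), and let $M=\sup u$. Then
\begin{equation}\label{level}
f(M)=0,\qquad F(r)<F(M)\quad\mbox{for }0\le r<M,
\end{equation}
and $u(x)=U(x_N)$, where $U$ is the inverse of the function
\begin{equation}\label{G}
G(y)=\int_0^y\big[p'(F(M)-F(r))\big]^{-1/p}\,dr,\qquad0\le y<M.
\end{equation}
\end{theo}

\begin{theo}\label{mono}
Let $N\ge2$ and $p>2$, and assume (H1) and (H2). Then the conclusion of Theorem \ref{main} holds for every bounded solution $u\not\equiv0$ of (\ref{P}) such that $u_N\ge0$.
\end{theo}

\noindent{\em Proof of Theorems \ref{main} and \ref{mono}.} The conclusions are invariant under the normalization of Section 2, so we assume that $u\in\cS$ with $M=\sup u$. Recall that $u>0$ in $\R^N_+$. Only the first claim uses $p<2$.

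\medskip
\noindent{\bf Claim 1.} If $1<p<2$, then $u_N\ge0$ in $\R^N_+$.

Write $u^\mu(x)=u(x',2\mu-x_N)$, and note that $u\le u^\mu$ on $\partial\Sigma_\mu$. Let
$$\lambda=\sup\{\lambda'\ge0:\ u\le u^\mu\mbox{ in }\Sigma_\mu\mbox{ for all }0<\mu\le\lambda'\}.$$
Then $u_N\ge0$ in $\Sigma_\lambda$. Suppose that $\lambda<\infty$. By Proposition \ref{weak}, we reach a contradiction if we show that, for all sequences $\mu_j\downarrow\lambda$ and $x_j'\in\R^{N-1}$,
\begin{equation}\label{small}
\int_0^{\mu_j}\Big({\bf 1}_{\{u>u^{\mu_j}\}}\,(|\nabla u|+|\nabla u^{\mu_j}|)^{2-p}\Big)(x_j',t)\,dt\to0
\end{equation}
along a subsequence. The integrand is bounded by $2$, so this is clear if $\lambda=0$.

Let $\lambda>0$. Along a subsequence, $u(x'+x_j',x_N)$ converges in $C^1_{loc}$ to some $\bar u\in\cS$, which satisfies $\bar u_N\ge0$ and $\bar u\le\bar u^\lambda$ in $\Sigma_\lambda$.

If $\bar u\equiv0$, the gradients in (\ref{small}) tend to zero uniformly, and we are done. Otherwise $\bar u^\lambda>0=\bar u$ on $\{x_N=0\}$, and Proposition \ref{strong} gives $\bar u<\bar u^\lambda$ in $\Sigma_\lambda$. Then, for each $t\in(0,\lambda)$, the integrand vanishes for large $j$. So (\ref{small}) follows by dominated convergence.

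\medskip
\noindent{\bf Claim 2.} As $x_N\to\infty$, $u\to M$ locally uniformly in $x'$, and $f(M)=0$.

By monotonicity and Theorem \ref{reg}(i), $u(x',x_N+T)$ converges in $C^1_{loc}$, as $T\to\infty$, to a solution $v(x')$ of the equation in $\R^N$. For $t\ge1$ we apply (\ref{cone}) at the point $(x',t)$, with $R=2t$ and $\eps=c/(1+4t^2)$. Since $|\nabla u|\le1$ and $\eps\le1$, we obtain
$$|\nabla u(x',t)|^2\le C\,t\,u_N(x',t),$$
with $C$ independent of $t$. Consequently
$$\int_1^\infty|\nabla u(x',t)|^2\,\frac{dt}t\le CM.$$
As $|\nabla u(x',t)|\to|\nabla v(x')|$, this forces $\nabla v(x')=0$. So $v$ is constant. By monotonicity the constant is $M$, and the equation gives $f(M)=0$.

\medskip
We finish by sliding two barriers, one from above and one from below. For $p=2$, arguments of this kind are found in \cite{CS,BCN1}.

\medskip
\noindent{\bf Claim 3.} Condition (\ref{level}) holds, and $u(x)\le U(x_N)$.

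Let $E_0=\max_{[0,M]}F$ and $E>E_0$. Choose $M'>M$ such that $F<E$ on $[0,M']$, and set
$$G_E(y)=\int_0^y[p'(E-F(r))]^{-1/p}\,dr,\qquad0\le y\le M'.$$
The inverse $U_E$ of $G_E$ satisfies $U_E'>0$ and $((U_E')^{p-1})'+f(U_E)=0$. Let
$$\tau=\sup_{\R^N_+}\big(G_E(u(x))-x_N\big)\le G_E(M),$$
and suppose that $\tau>0$. Along a maximizing sequence, $x_N$ is bounded. Translating horizontally, we find $\bar u\in\cS$ and $\bar t\ge0$ such that $G_E(\bar u(x))\le x_N+\tau$ everywhere, with equality at $(0,\bar t)$.

The boundary condition gives $\bar t>0$. Moreover $\bar t<R:=G_E(M')-\tau$, because $\bar u\le M$. Thus $\bar u\le U_E(x_N+\tau)$ in $\Sigma_R$, with contact at an interior point. Since $U_E'>0$, Theorem \ref{scp} shows that the two functions coincide in $\Sigma_R$. This is false near $x_N=0$. Hence $\tau\le0$, and letting $E\downarrow E_0$ we get
\begin{equation}\label{upper}
\int_0^{u(x)}[p'(E_0-F(r))]^{-1/p}\,dr\le x_N\quad\mbox{in }\R^N_+.
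\end{equation}

Suppose that $F(z)=E_0$ for some $z\in[0,M)$. Then $f(z)=0$; if $z=0$ this uses $f(0)\ge0$. By (\ref{zero}), $E_0-F(r)\le C|r-z|^p$. So the integral in (\ref{upper}) diverges at any point where $u>z$, a contradiction. This proves (\ref{level}), and $E_0=F(M)$.

The same bound with $z=M$ shows that $G$ maps $[0,M)$ onto $[0,\infty)$. Hence $U$ is defined on $[0,\infty)$, and (\ref{upper}) means that $u\le U(x_N)$.

\medskip
\noindent{\bf Claim 4.} $u(x)\ge U(x_N)$.

Let $E\in(0,F(M))$ be a regular value of the $C^1$ function $F$ on $[0,M]$, and let $z\in(0,M)$ be the first point where $F=E$. Then $f(z)>0$ and $F<F(z)$ on $[0,z)$. By Sard's lemma we can let $E\to F(M)$ along such values, and then $z\to M$ by (\ref{level}). Take
$$0<\delta<\inf_{0\le r<z}\frac{F(z)-F(r)}{z-r},$$
the infimum being positive, and define
$$G_{z,\delta}(y)=\int_0^y\big[p'\big(F(z)-F(r)-\delta(z-r)\big)\big]^{-1/p}\,dr,\qquad T=G_{z,\delta}(z)<\infty.$$
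Let $h$ be the inverse of $G_{z,\delta}$ on $[0,T]$, extended by $z$ on $[T,\infty)$. Then $h\in C^1([0,\infty))$. On $[0,T)$ it is $C^2$, with $h'>0$ and $((h')^{p-1})'+f(h)=\delta$.

Fix $\rho>T$ such that $(N-1)\max(h')^{p-1}<\delta(\rho-T)$. For $\xi\in\R^N$ put
$$\zeta_\xi(x)=h(\rho-|x-\xi|),\qquad x\in\overline{B(\xi,\rho)}.$$
In the annulus $\rho-T<|x-\xi|<\rho$ we have $\nabla\zeta_\xi\ne0$ and
\begin{equation}\label{sub}
\Delta_p\zeta_\xi+f(\zeta_\xi)=\delta-\frac{(N-1)(h')^{p-1}}{|x-\xi|}>0.
\end{equation}

Consider the set of centres $\xi\in\{\xi_N>\rho\}$ such that $\zeta_\xi<u$ on $\overline{B(\xi,\rho)}$. It is open, and it is not empty by Claim 2. To see that it is relatively closed, suppose that $\xi_N>\rho$, $\zeta_\xi\le u$ and $\zeta_\xi(x_0)=u(x_0)$. As $u>0$, the point $x_0$ lies in the open ball, and so $\nabla u(x_0)=\nabla\zeta_\xi(x_0)$.

If $x_0$ is in the annulus, both functions are $C^2$ near $x_0$, and $\Delta_pu(x_0)\ge\Delta_p\zeta_\xi(x_0)$. This contradicts (\ref{sub}).

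If $|x_0-\xi|\le\rho-T$, then $u(x_0)=z$ and $\nabla u(x_0)=0$. Take a small ball $B\subset B(\xi,\rho-T)$ with $x_0\in\partial B$, in which $\Delta_pu=-f(u)<0$. In $B$ the function $u-z$ is nonnegative and not identically zero. This contradicts Theorem \ref{hopf}.

Therefore $\zeta_\xi\le u$ whenever $\xi_N\ge\rho$. Choosing $\xi=(x',\rho)$ gives $u(x',t)\ge h(t)$ for $0\le t\le T$, that is,
$$u(x',G_{z,\delta}(y))\ge y\qquad\mbox{for }0\le y<z.$$
Letting $\delta\to0$ and then $z\to M$, we obtain $u(x',G(y))\ge y$ for all $y\in[0,M)$. This proves Claim 4, and both theorems.\fin

\section{The ODE, a Liouville theorem and a counterexample}

Condition (\ref{level}) is also sufficient for existence. Suppose that it holds for some $M>0$. By (\ref{zero}), $G$ maps $[0,M)$ onto $[0,\infty)$. Its inverse satisfies $U(0)=0$, $U'>0$ and $(U')^p=p'(F(M)-F(U))$. Differentiating this identity gives $((U')^{p-1})'+f(U)=0$. We have therefore a complete classification.

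\begin{coro}
Let $1<p<2$ and assume (H1). The map $u\mapsto\sup u$ is a bijection from the set of nontrivial bounded solutions of (\ref{P}) onto the set of numbers $M>0$ which satisfy (\ref{level}). In particular, if $f>0$ on $(0,\infty)$ there is no such solution.
\end{coro}

\begin{coro}\label{liouville}
Let $N\ge2$, $1<p<\infty$, $p\ne2$, $q>p-1$ and $q\ge1$. The only bounded solution of (\ref{P}) with $f(u)=u^q$ is $u\equiv0$.
\end{coro}
{\em Proof.} For $p<2$ this follows from Theorem \ref{main}. For $p>2$ and $q>p-1$, Farina, Montoro and Sciunzi \cite{FMS2} proved that every positive solution with bounded gradient is increasing in $x_N$. By Theorems \ref{reg} and \ref{hopf} this applies to any nontrivial bounded solution. Since (H1) and (H2) hold, Theorem \ref{mono} gives $(\sup u)^q=0$, a contradiction.\fin

Finally we check that Theorem \ref{main} fails in the whole degenerate range.

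\begin{prop}\label{counter}
Let $p>2$ and $N\ge2$. There is $f\in C^1([0,\infty))$ with $f(0)>0$ for which (\ref{example}) is a bounded positive solution of (\ref{P}). This solution is neither one-dimensional nor monotone in $x_N$, and $f(\sup u)>0$.
\end{prop}
{\em Proof.} The exponent $k=p/(p-2)>1$ satisfies $(k-1)(p-1)=k+1$. Set
$$A=k^{p-1}(k+1)(p')^p,\qquad A'=N(kp')^{p-1},$$
$$f(r)=A(1-r)+(A+A')(r-1)_+^{1+1/k}.$$
The function $W(t)=1-(1-p't)_+^k$ satisfies $(W')^{p-1}=(kp')^{p-1}(1-p't)_+^{k+1}$. Hence
$$-((W')^{p-1})'=A(1-W)=f(W).$$
Next let $y=(1-|x-2e_N|^{p'})_+$ and $Z=y^k$. Then $Z\in C^1(\R^N)$ and
$$|\nabla Z|^{p-2}\nabla Z=-(kp')^{p-1}\,y^{k+1}\,(x-2e_N).$$
This is a $C^1$ vector field, and
$$-\Delta_pZ=A'y^{k+1}-A(1-y)y^k=f(1+Z).$$
Now $W=1$ for $t\ge1/p'$, while $Z=0$ for $x_N\le1$, and $1/p'<1$. So $u=W(x_N)+Z$ solves (\ref{P}). It equals $2=\sup u$ at $2e_N$, and it equals $1$ in $\{x_N\ge1\}\setminus B(2e_N,1)$. Finally $f(0)=A>0$ and $f(2)=A'>0$.\fin

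\end{document}
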